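# A positive, rotationally invariant and globally well-posed closure hierarchy for radiative transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite hyperbolic model of radiative transfer should be rotationally invariant and keep the intensity nonnegative. The linear models sacrifice one of these properties, and the nonlinear models that retain both lack a large-data well-posedness theory in several space dimensions. We construct a hierarchy without these defects by projecting the equation for the square root of the intensity onto the nonnegative spherical polynomials of degree at most $N$. Each member is a constrained semilinear symmetric hyperbolic system with a maximal monotone source. It has a unique global solution for every admissible datum, in every dimension and for discontinuous media. The flow satisfies the local particle balance, propagates at most at the speed of light, and contracts the Hellinger distance. As $N\to\infty$, the solutions converge strongly to the kinetic solution for every integrable datum. For data of finite Fisher information in sufficiently regular media the error has the optimal order $1/N$, even in the presence of vacuum. We also prove spectral accuracy for smooth positive data and the diffusion limit, uniformly in $N$.

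## 1 Introduction

The radiative transfer equation describes an intensity $f=f(t,x,\omega)\ge0$. Here $x$ lies in $\Omega=\mathbb R^d$ or $\mathbb T^d$, $d\ge2$, and $\omega$ lies in the unit sphere $\mathbb S$. With the speed of light set to one, it reads

$$\partial_tf+\omega\cdot\nabla f+(\sigma+a)f=\sigma\,\mathsf Kf+q,\qquad \mathsf Kh(\omega):=\int_{\mathbb S}k(\omega\cdot\omega')h(\omega')\,d\mu(\omega').\tag{1.1}$$

The measure $\mu$ is the uniform probability on $\mathbb S$, and $\langle\cdot\rangle$ denotes integration against it. The kernel $k\in C([-1,1])$ is strictly positive and normalized by $\mathsf K1=1$. The *medium* $m=(\sigma,a,q)$ consists of the scattering and absorption coefficients $\sigma,a\in L^\infty_+(\Omega)$ and the emission $q\in L^1_+(\Omega)$. The same equation governs one-speed neutron transport.

### 1.1 Closures, positivity and rotational invariance

A closure replaces the dependence on $\omega$ by finitely many fields. One would like a hierarchy of closures, indexed by $N$, with the following properties.

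- **(R1)** Each member is a first-order hyperbolic system with propagation speed at most one.
- **(R2)** Each member is invariant under all rotations.
- **(R3)** The intensity is nonnegative and satisfies the local particle balance.
- **(R4)** The Cauchy problem has a unique, stable, global solution for data of any size.
- **(R5)** The solutions converge to that of (1.1) as $N\to\infty$.

Discrete ordinates violate (R2). The spherical harmonics equations $P_N$ and their filtered versions are well posed and convergent [FHK16], but they produce negative densities. McClarren, Holloway and Brunner [MHB08] traced this negativity to the combination of linearity, hyperbolicity and rotational invariance. The search has therefore turned to nonlinear models; see [Pic23] for a survey.

The entropy closures $M_N$ [Min78, Lev96] and the positive $P_N$ closures of Hauck and McClarren [HM10] are designed to satisfy (R1)–(R3). They are quasilinear systems of balance laws, and shocks are observed even in slab geometry [Hau11]. The well-posedness results for $M_1$ in [GL13] concern smooth solutions, and no uniqueness theory for large data in several dimensions is available. For positive filtered closures, [LHM+16] establishes the approximation properties of the ansatz, and [LFH19] gives a discrete scheme with nonnegative density and the correct diffusion limit. Other nonlinear models enforce hyperbolicity and physical wave speeds by giving up the conservative form [LSZ20, KL26].

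To our knowledge, the existence of a hierarchy satisfying all of (R1)–(R5) has remained open in every dimension $d\ge2$. We construct one.

### 1.2 The Galerkin system for the square root

If $f>0$ solves (1.1), then $g=\sqrt f$ solves

$$\partial_tg+\omega\cdot\nabla g+\mathsf C_mg=0,\qquad \mathsf C_mg:=\frac12\Big((\sigma+a)g-\frac{\sigma\mathsf K(g^2)+q}{g}\Big).\tag{1.2}$$

Let $\mathbb P_N$ be the space of spherical polynomials of degree at most $N$, let $\Pi$ be the orthogonal projection onto it, and let $\mathbb P_N^+$ be the cone of its nonnegative elements. Our model for $u(t,x)\in\mathbb P_N^+$ is

$$\partial_tu+\Pi(\omega\cdot\nabla u)+\Pi\,\mathsf C_mu+\partial I_{\mathbb P_N^+}(u)\ni0,\qquad f_N:=u^2,\tag{1.3}$$

where $\partial I_{\mathbb P_N^+}(u)$ is the normal cone. The principal part is the constant-coefficient $P_N$ operator. All the nonlinearity sits in the undifferentiated terms, which are singular but monotone.

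The moments of $f_N$ up to degree $N$ determine $u$, because $\langle(u^2-v^2)(u-v)\rangle>0$ for distinct $u,v\in\mathbb P_N^+$. Thus (1.3) is a closed evolution for these moments.

For example, take $d=2$, $N=1$, $k\equiv1$, $a=q=0$ and $u=\alpha+\beta\cdot\omega$. In the region $|\beta|<\alpha$, (1.3) is the nonlinear Cattaneo system

$$\partial_t\alpha+\tfrac12\operatorname{div}\beta=\frac\sigma2\Big(\frac\varrho w-\alpha\Big),\qquad \partial_t\beta+\nabla\alpha=-\frac\sigma2\Big(1+\frac{2\varrho}{w(\alpha+w)}\Big)\beta,$$

with $w=(\alpha^2-|\beta|^2)^{1/2}$ and particle density $\varrho=\alpha^2+\frac12|\beta|^2$.

Two difficulties arise. Discontinuous media exclude the usual derivative estimates for (1.3). Moreover, the natural comparison function $\Pi\sqrt f$ can change sign near vacuum, exactly where the source is singular.

### 1.3 Main results

Write $\|\cdot\|$ for the norm of $L^2(\Omega\times\mathbb S)$, so that $\|u-\hat u\|$ is the Hellinger distance between $u^2$ and $\hat u^2$.

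- *Well-posedness.* For every $N\ge1$, every medium and every $u_0\in L^2(\Omega;\mathbb P_N^+)$, system (1.3) has a unique global weak solution. It satisfies (R1)–(R3), and two solutions obey $\|u_t-\hat u_t\|\le\|u_0-\hat u_0\|$ (Theorem 4.4).

- *Convergence for all data.* For every medium and every $f_0\in L^1_+$, convergence of the initial data implies $f_N\to f$ in $C([0,T];L^1)$ (Theorem 5.3).

- *The optimal rate.* If $\sqrt\sigma,\sqrt a$ are Lipschitz and $\sqrt q,\sqrt{f_0}$ belong to $H^1$, then
$$\sup_{t\le T}\big\|\sqrt{f_N(t)}-\sqrt{f(t)}\big\|\le C/N$$
(Theorem 5.1). No lower bound on $f_0$ or $\sigma$ is needed. Measure data, such as the line source, are approximated weakly at rate $N^{-1/2}$ (Corollary 5.4).

- *Smooth data and the diffusive regime.* On the torus, convergence is faster than any power of $N$ for smooth positive data (Proposition 5.5). Every member of the hierarchy has the correct diffusion limit, and convergence in $N$ is uniform in the mean free path (Theorem 5.6).

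**What is new.** The new points are the hierarchy (1.3), its large-data theory, and the error estimate in the presence of vacuum. That estimate compares a solution with all rotations of the kinetic solution at once, averaged against a polynomial kernel on $SO(d)$.

Several tools come from earlier work. Projection in the Hellinger metric goes back to the projection filter of Brigo, Hanzon and Le Gland [BHL98]. Projection frameworks for kinetic equations are developed in [FKL+16, JL23]. Friedrichs systems with a convex constraint were studied by Després, Lagoutière and Seguin [DLS11]. Lemma 2.1 and Definition 4.1 are kinetic counterparts of the asymmetric inequality and the one-sided weak formulation that Matthes, Savaré and Schlichting [MSS26] use for the quantum drift-diffusion equation. Their maximal monotone operator likewise consists of a singular part plus a normal cone. The averaged comparison in Section 5 follows the pattern of Kuznetsov's estimate [Kuz76].

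The result has definite limits. Only the balance law of the zeroth moment of $f_N$ holds exactly at finite $N$, so (1.3) is a closure of projection type. We prove nothing about $M_N$. In voids the constraint can be active, and there (1.3) is a variational inequality. Boundary conditions and numerical cost are not discussed.

**Structure of the paper.** Section 2 contains the preliminaries. Section 3 proves that the source is maximal monotone, Section 4 solves the Cauchy problem, and Section 5 proves the convergence results. The kernel on $SO(d)$ is constructed in the appendix.

**Main notation**

| Symbol | Meaning |
|---|---|
| $\mathbb H$, $(\cdot,\cdot)$ | $L^2(\Omega\times\mathbb S)$ and its scalar product |
| $\mathbb H_N$, $\mathbb H_N^+$ | $L^2(\Omega;\mathbb P_N)$ and $L^2(\Omega;\mathbb P_N^+)$ |
| $\nabla$, $\nabla_\omega$ | gradients in $x$ and on $\mathbb S$ |
| $\mathsf T$ | $\partial_t+\omega\cdot\nabla$ |
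| $\mathcal W$ | functions with $v,\partial_tv,\nabla v\in L^\infty_{\rm loc}([0,\infty);\mathbb H)$ |
| $u_t$ | the value of $u$ at time $t$ |

## 2 Preliminaries and the collision form

### 2.1 Maximal monotone operators

We use the following facts in a Hilbert space [Bré73, Chapters II–III].

**(M1)** A monotone operator $B$ is maximal if and only if $I+B$ is onto. Its graph is then strongly-weakly closed. For $\tau>0$ put $Z^\tau=(I+\tau B)^{-1}$ and $B^\tau=(I-Z^\tau)/\tau$. The map $B^\tau$ is monotone and Lipschitz, $B^\tau y\in BZ^\tau y$, and $|B^\tau y|\le|b|$ for every $b\in By$.

**(M2)** The sum of a maximal monotone operator and an everywhere defined Lipschitz monotone map is maximal monotone.

**(M3)** If $B$ is maximal monotone and $b\in By_0$, then $y'+By\ni0$, $y(0)=y_0$, has a unique Lipschitz solution, and $|y'|\le|b|$.

We also use a finite-dimensional result [KS80, Chapter I].

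**(M4)** If $\Phi$ is continuous and strongly monotone on a nonempty closed convex set $D\subset\mathbb R^n$, there is $u\in D$ with $\Phi(u)\cdot(v-u)\ge0$ for all $v\in D$.

### 2.2 The collision form

In this subsection $m=(\sigma,a,q)$ is a triple of nonnegative numbers. We adopt the conventions $0/0=0$, $b/0=+\infty$ for $b>0$, and $0\cdot\infty=0$. For $h,\varphi\in L^2_+(\mathbb S)$ set $G_m(h):=\sigma\mathsf K(h^2)+q$ and

$$\mathfrak c_m(h,\varphi):=\frac{\sigma+a}2\langle h\varphi\rangle-\frac12\Big\langle\frac{G_m(h)}h\,\varphi\Big\rangle\in[-\infty,\infty),\qquad e_m(h):=\frac12\big(a\langle h^2\rangle-q\big).$$

The function $\mathsf p(r,s):=s^2/r$ is convex and lower semicontinuous on $[0,\infty)\times\mathbb R$, and

$$\frac{G_m(h)}{h}(\omega)=\int k(\omega\cdot\omega')\,\mathsf p\big(h(\omega),\sqrt\sigma\,h(\omega')\big)\,d\mu(\omega')+\mathsf p\big(h(\omega),\sqrt q\big).\tag{2.1}$$

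We call $h$ *$m$-admissible* if $G_m(h)/h\in L^1(\mathbb S)$. In that case $G_m(h)=0$ a.e. on $\{h=0\}$. Since $\langle\mathsf Kh\rangle=\langle h\rangle$, it follows that

$$\mathfrak c_m(h,h)=e_m(h).\tag{2.2}$$

Given a second triple $\hat m$, we write throughout

$$\lambda:=(\sqrt\sigma-\sqrt{\hat\sigma})^2+(\sqrt a-\sqrt{\hat a})^2,\qquad \kappa:=(\sqrt q-\sqrt{\hat q})^2.$$

**Lemma 2.1 (Cross inequality).** *If $h$ is $m$-admissible and $\hat h\in L^2_+(\mathbb S)$, then*

$$\mathfrak c_m(h,\hat h)+\mathfrak c_{\hat m}(\hat h,h)\le e_m(h)+e_{\hat m}(\hat h)+\tfrac12\big(\lambda\langle h\hat h\rangle+\kappa\big).\tag{2.3}$$

*Proof.* Put $G=G_m(h)$ and $\hat G=G_{\hat m}(\hat h)$. Almost everywhere,

$$\frac12\Big(\frac Gh\,\hat h+\frac{\hat G}{\hat h}\,h\Big)\ge\sqrt{G\hat G}\ge\sqrt{\sigma\hat\sigma}\,\mathsf K(h\hat h)+\sqrt{q\hat q}.$$

The first inequality is trivial where $G\hat G=0$. Elsewhere $h>0$, and either $\hat h=0$, so that the left side is infinite, or the arithmetic-geometric mean inequality applies. The second inequality is Cauchy–Schwarz. Hence the left side of (2.3) is at most

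$$\Big(\frac\lambda2+\sqrt{a\hat a}\Big)\langle h\hat h\rangle+\frac{\kappa-q-\hat q}2.$$

Finally, $2\sqrt{a\hat a}\,\langle h\hat h\rangle\le a\langle h^2\rangle+\hat a\langle\hat h^2\rangle$. ∎

### 2.3 Regular data and the kinetic equation

Let $\chi(x)=\exp(-\sqrt{1+|x|^2})$ on $\mathbb R^d$ and $\chi=1$ on $\mathbb T^d$. A medium is *regular* if $\sqrt\sigma,\sqrt a\in C_b^\infty$ and $\sqrt q\in C_c^\infty$. An initial square root is *regular* if it equals $\phi+\delta\chi$ with $0\le\phi\in C_c^\infty(\Omega\times\mathbb S)$ and $\delta>0$.

We say that data $(m_n,h_n)$ *converge* to $(m,h)$ if:

- $\sigma_n\to\sigma$ and $a_n\to a$ almost everywhere and boundedly;
- $\sqrt{q_n}\to\sqrt q$ in $L^2(\Omega)$;
- $h_n\to h$ in $\mathbb H$.

By cutoff and mollification, all data are limits of regular data. If $h\in\mathbb H_N^+$, one can take $h_n\in\mathbb H_N^+$.

Let $f$ be the mild $L^1$ solution of (1.1) and $g=\sqrt f$. Define

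$$\begin{gathered}M_t:=\|g_0\|^2+t\int_\Omega q,\qquad L^2:=\operatorname{Lip}(\sqrt\sigma)^2+\operatorname{Lip}(\sqrt a)^2,\\ F_t^2:=\|\nabla g_0\|^2+t\big(dL^2M_t+\|\nabla\sqrt q\|^2\big).\end{gathered}\tag{2.4}$$

**Lemma 2.2.** *(a) For regular data, $g\in\mathcal W$ is positive and solves (1.2). Moreover,*

$$\frac12\frac{d}{dt}\|g_t\|^2=-\int_\Omega e_m(g_t),\qquad \|\nabla g_t\|\le F_t.$$

*(b) If the data converge, then $g^n\to g$ in $C([0,T];\mathbb H)$ for every $T$.*

*Proof.* (a) The function $f/\chi^2$ solves (1.1) with $a$ replaced by $a+2\omega\cdot\nabla\log\chi$ and $q$ by $q/\chi^2$. These coefficients and the initial datum are smooth with bounded derivatives. By Duhamel's formula, on bounded time intervals $f/\chi^2$ is bounded above and away from zero, and has bounded derivatives in $(t,x)$. This gives $g\in\mathcal W$ and (1.2). The mass identity follows from (2.2) and implies $\|g_t\|^2\le M_t$.

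The translate $\hat g=g(\cdot,\cdot+se_j,\cdot)$ solves (1.2) in the translated medium. By (2.2) and (2.3),

$$\frac d{dt}\|g-\hat g\|^2\le\int_\Omega\big(\lambda\langle g\hat g\rangle+\kappa\big)\le s^2\big(L^2M_t+\|\partial_j\sqrt q\|^2\big).$$

Integrate, divide by $s^2$, let $s\to0$ and sum over $j$.

(b) The homogeneous kinetic evolution is an $L^1$ contraction, so

$$\|f^n_t-f_t\|_{L^1}\le\|f_0^n-f_0\|_{L^1}+t\|q_n-q\|_{L^1}+\int_0^t\big\|(2|\sigma_n-\sigma|+|a_n-a|)f_s\big\|_{L^1}\,ds.$$

Conclude by dominated convergence and $\|g^n-g\|^2\le\|f^n-f\|_{L^1}$. ∎

### 2.4 Averages of rotations

For $R\in SO(d)$ write $h^R(\omega):=h(R\omega)$, and let $|R-I|$ be the operator norm.

**Lemma 2.3.** *For every $N\ge1$ there is a probability measure $\nu$ on $SO(d)$ with*

$$\delta_N^2:=\int|R-I|^2\,d\nu(R)\le\frac{C_d}{N^2}$$

*such that the operator $\mathsf J_Nh:=\int h^R\,d\nu(R)$ maps $L^2(\mathbb S)$ into $\mathbb P_N$, is self-adjoint, and satisfies $0\le\mathsf J_N\le I$.*

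The proof is in Appendix A. Every rotation can be written as $R=e^X$ with $X$ skew and $|X|\le\frac\pi2|R-I|$. Integrating along $s\mapsto e^{sX}$ gives

$$\|\mathsf J_Nh-h\|\le\Big(\int\|h^R-h\|^2\,d\nu\Big)^{1/2}\le\frac\pi2\,\delta_N\|\nabla_\omega h\|.\tag{2.5}$$

In particular $\mathsf J_Nh\to h$ for every $h\in\mathbb H$, and $\mathsf J_Nh\in\mathbb H_N^+$ when $h\ge0$.

## 3 The collision operator on nonnegative polynomials

Here $m$ is again a triple of numbers.

**Definition 3.1.** For $u\in\mathbb P_N^+$ and $b\in\mathbb P_N$ we write $b\in\mathsf B_mu$ if

$$\langle b\varphi\rangle\le\mathfrak c_m(u,\varphi)\quad\text{for all }\varphi\in\mathbb P_N^+,\qquad\text{and}\qquad\langle bu\rangle=e_m(u).\tag{3.1}$$

The choice $\varphi=1$ shows that $u$ is $m$-admissible, so $\mathsf C_mu\in L^1(\mathbb S)$. By (2.2), condition (3.1) then says that $n=b-\Pi\mathsf C_mu$ satisfies $\langle n\varphi\rangle\le0$ on $\mathbb P_N^+$ and $\langle nu\rangle=0$. Thus

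$$\mathsf B_m=\Pi\,\mathsf C_m+\partial I_{\mathbb P_N^+}$$

on the admissible polynomials. This is the source in (1.3).

**Proposition 3.2.** *(a) If $b\in\mathsf B_mu$ and $\hat b\in\mathsf B_{\hat m}\hat u$, then*

$$2\langle(b-\hat b)(u-\hat u)\rangle\ge-\lambda\langle u\hat u\rangle-\kappa.\tag{3.2}$$

*(b) The operator $\mathsf B_m$ is maximal monotone in $\mathbb P_N$.*

*(c) If $d\le3$ and $\sigma+q>0$, every nonzero $u$ in its domain is strictly positive, and $\mathsf B_mu=\{\Pi\mathsf C_mu\}$.*

*Proof.* (a) Combine (3.1) and (2.3).

(b) Monotonicity is (3.2) with $\hat m=m$. Fix $y\in\mathbb P_N$ and $\delta\in(0,1)$. On $D_\delta=\{u\in\mathbb P_N:u\ge\delta\}$ the map $u\mapsto u+\Pi\mathsf C_mu-y$ is continuous and strongly monotone. By (M4) there is $u_\delta\in D_\delta$ such that $b_\delta:=y-u_\delta$ satisfies

$$\langle b_\delta(v-u_\delta)\rangle\le\langle\mathsf C_mu_\delta\,(v-u_\delta)\rangle\qquad\text{for all }v\in D_\delta.$$

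The choices $v=u_\delta+\varphi$ with $\varphi\in\mathbb P_N^+$, and $v=\delta$, give

$$\langle b_\delta\varphi\rangle\le\mathfrak c_m(u_\delta,\varphi),\qquad\langle b_\delta u_\delta\rangle\ge e_m(u_\delta)+\delta\langle b_\delta\rangle-\frac\delta2(\sigma+a)\langle u_\delta\rangle.$$

The second inequality bounds $u_\delta$ independently of $\delta$. Let $u$ be a limit point as $\delta\to0$, and put $b=y-u$. By (2.1) and Fatou's lemma, $\langle b\varphi\rangle\le\mathfrak c_m(u,\varphi)$ for all $\varphi\in\mathbb P_N^+$. Also $\langle bu\rangle\ge e_m(u)$. Taking $\varphi=1$ shows that $u$ is admissible, and taking $\varphi=u$ gives the opposite inequality by (2.2). So $y\in u+\mathsf B_mu$, and (M1) applies.

(c) Since $k>0$, the function $G_m(u)$ is bounded away from zero, so $1/u\in L^1(\mathbb S)$. At a zero $\omega_0$ we would have $u(\omega)\le C|\omega-\omega_0|^2$. This contradicts integrability on a sphere of dimension at most two. Hence $u$ is an interior point of the cone. ∎

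## 4 The evolution problem

From now on $m$ depends on $x$.

### 4.1 Weak and strong solutions

**Definition 4.1.** Let $u_0\in\mathbb H_N^+$. A function $u\in L^\infty_{\rm loc}([0,\infty);\mathbb H)$ with values in $\mathbb H_N^+$ is a *weak solution* of (1.3) if the following hold.

**(W1)** For a.e. $t>0$,

$$\frac12\|u_t\|^2+\int_0^t\!\!\int_\Omega e_m(u)\le\frac12\|u_0\|^2.$$

**(W2)** For every $\varphi\in C_c^1([0,\infty)\times\Omega;\mathbb P_N^+)$,

$$(u_0,\varphi_0)+\int_0^\infty(u,\mathsf T\varphi)\,dt\le\int_0^\infty\!\!\int_\Omega\mathfrak c_m(u,\varphi).$$

A *strong solution* is a function $u\in\mathcal W$ with initial value $u_0$ and $-\Pi\mathsf Tu\in\mathsf B_mu$ almost everywhere.

By (3.1), strong solutions are weak solutions. Condition (W2) forces $u(t,x)$ to be $m(x)$-admissible for a.e. $(t,x)$.

**Lemma 4.2 (Comparison).** *Let $u$ be a weak solution and let $v\in\mathcal W$ take values in $\mathbb H_N^+$. For a.e. $t$,*

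$$(u_t,v_t)\ge(u_0,v_0)+\int_0^t\!\!\int_\Omega\big[\langle u\,\mathsf Tv\rangle-\mathfrak c_m(u,v)\big].\tag{4.1}$$

*Suppose also that $r-\Pi\mathsf Tv\in\mathsf B_{\hat m}v$ a.e., for a medium $\hat m$ and some $r\in L^\infty_{\rm loc}([0,\infty);\mathbb H_N)$. Then, for a.e. $t$,*

$$\|u_t-v_t\|^2\le\|u_0-v_0\|^2+\int_0^t\!\!\int_\Omega\big[2\langle r(v-u)\rangle+\lambda\langle uv\rangle+\kappa\big].\tag{4.2}$$

*Proof.* Let $0\le\theta\in C_c^1([0,\infty))$. Extend $v$ by $v_0$ to negative times, cut it off in $x$, and mollify it in $(t,x)$. These operations preserve the cone, so we may test (W2) with $\theta$ times the resulting functions. The linear terms converge, and Fatou's lemma handles the singular term along an a.e. convergent subsequence. Hence (W2) holds for $\varphi=\theta v$. Letting $\theta$ increase to $\mathbf 1_{[0,t)}$ gives (4.1) at Lebesgue points of $t\mapsto(u_t,v_t)$.

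Under the additional assumption, (3.1) yields

$$\langle u\,\mathsf Tv\rangle\ge\langle ur\rangle-\mathfrak c_{\hat m}(v,u),\qquad\frac12\frac d{dt}\|v\|^2=(r,v)-\int_\Omega e_{\hat m}(v).$$

Expand $\|u_t-v_t\|^2$ and insert these relations, (W1) and (4.1). By Lemma 2.1 the terms $e_m(u)$ and $e_{\hat m}(v)$ cancel, leaving (4.2). ∎

When $\hat m=m$, Gronwall's lemma turns (4.2) into

$$\|u_t-v_t\|\le\|u_0-v_0\|+\int_0^t\|r_s\|\,ds.\tag{4.3}$$

### 4.2 Strong solutions for regular data

**Proposition 4.3.** *If $m$ and $u_0\in\mathbb H_N^+$ are regular, a strong solution exists.*

*Proof.* *Step 1 (Yosida approximation).* Let $\tau\in(0,1]$ and $z=(I+\tau\mathsf B_m)^{-1}y$. Then $\langle(y-z)z\rangle=\tau e_m(z)\ge-\tau q/2$, so

$$\langle z^2\rangle\le\langle y^2\rangle+\tau q.\tag{4.4}$$

By (3.2), $z$ depends continuously on $(m,y)$. The pointwise resolvent therefore maps $\mathbb H_N$ into itself. Consequently $\mathsf B_m$ defines a maximal monotone operator in $\mathbb H_N$, and likewise in $L^2(0,T;\mathbb H_N)$.

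The operator $\mathsf A=\Pi(\omega\cdot\nabla)$, with its maximal domain, is skew-adjoint in $\mathbb H_N$. Regularity of the data gives $\mathsf Au_0,\ \Pi\mathsf C_mu_0\in\mathbb H_N$. By (M1)–(M3), the problem

$$\partial_tu^\tau+\mathsf Au^\tau+b^\tau=0,\qquad b^\tau:=\mathsf B_m^\tau u^\tau,\qquad u^\tau_0=u_0,$$

has a solution with $\|\partial_tu^\tau\|\le\|\mathsf Au_0\|+\|\Pi\mathsf C_mu_0\|$.

*Step 2 (spatial derivatives).* Write $u^\tau=z^\tau+\tau b^\tau$, so that $b^\tau\in\mathsf B_mz^\tau$. Let hats denote translation by $\xi\in\mathbb R^d$. By (3.2) and (4.4), on $[0,T]$,

$$\frac d{dt}\|u^\tau-\hat u^\tau\|^2\le-2(b^\tau-\hat b^\tau,z^\tau-\hat z^\tau)\le\int_\Omega\big(\lambda\langle z^\tau\hat z^\tau\rangle+\kappa\big)\le C_T|\xi|^2.$$

Thus $\nabla u^\tau$ is bounded in $L^\infty(0,T;\mathbb H)$, uniformly in $\tau$. By the equation, so is $b^\tau$.

*Step 3 (passage to the limit).* Monotonicity gives

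$$\frac12\frac d{dt}\|u^\tau-u^{\tau'}\|^2\le-(b^\tau-b^{\tau'},\tau b^\tau-\tau'b^{\tau'})\le C_T(\tau+\tau').$$

Hence $u^\tau$ and $z^\tau$ converge in $C([0,T];\mathbb H)$ to some $u\in\mathcal W$, and $b^\tau$ converges weakly to $-\Pi\mathsf Tu$. The closedness in (M1) gives $-\Pi\mathsf Tu\in\mathsf B_mu$. ∎

### 4.3 Well-posedness for arbitrary data

**Theorem 4.4.** *For every $N\ge1$, every medium $m$ and every $u_0\in\mathbb H_N^+$, there is exactly one weak solution $u$. It belongs to $C([0,\infty);\mathbb H_N^+)$, attains $u_0$, and has the following properties.*

*(a) The intensity $f_N=u^2$ satisfies, in distributions,*

$$\partial_t\langle f_N\rangle+\operatorname{div}\langle\omega f_N\rangle+a\langle f_N\rangle=q.$$

*(b) If $\hat u$ is the solution with data $(\hat m,\hat u_0)$, then*

$$\|u_t-\hat u_t\|^2\le\|u_0-\hat u_0\|^2+\int_0^t\!\!\int_\Omega\big(\lambda\langle u\hat u\rangle+\kappa\big).\tag{4.5}$$

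*(c) If $\hat m=m$, then for all concentric balls (using periodic extension on the torus),*

$$\int_{B_r}\langle(u_t-\hat u_t)^2\rangle\le\int_{B_{r+t}}\langle(u_0-\hat u_0)^2\rangle.$$

*(d) If $\Omega=\mathbb R^d$ and $Q\in O(d)$, then $u(t,Qx,Q\omega)$ is the solution with data $m(Qx)$ and $u_0(Qx,Q\omega)$.*

*(e) For regular data, $u$ is a strong solution. If also $d\le3$, then $\Pi\mathsf Tu+\Pi\mathsf C_mu=0$ a.e. on $\{\sigma+q>0\}$.*

*Proof.* *Step 1 (existence).* Choose regular data $(m_n,u_0^n)$ converging to $(m,u_0)$, with strong solutions $u^n$. They satisfy $\|u^n_t\|^2\le\|u_0^n\|^2+t\int q_n$. Along a subsequence, $u^n$ converges weakly* in $L^\infty(0,T;\mathbb H)$, for every $T$, to a function $u$ with values in $\mathbb H_N^+$. Then $\sqrt{a_n}\,u^n\rightharpoonup\sqrt a\,u$ and $\sqrt{\sigma_n}\,u^n\rightharpoonup\sqrt\sigma\,u$ in $L^2(0,T;\mathbb H)$.

Integrate (W1) against a nonnegative function of time. Weak lower semicontinuity then gives (W1) for $u$. For fixed $\varphi$, formula (2.1) shows that

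$$\int_0^\infty\!\!\int_\Omega\Big\langle\frac{G_{m_n}(u^n)}{u^n}\,\varphi\Big\rangle$$

is a convex, lower semicontinuous functional of $(u^n,\sqrt{\sigma_n}u^n,\sqrt{q_n})$ in $L^2$. It is therefore weakly lower semicontinuous, and (W2) passes to the limit.

*Step 2 (uniqueness and strong convergence).* Let $u$ be any weak solution. Apply (4.2) with $v=u^n$, $\hat m=m_n$ and $r=0$. For a.e. $t\le T$,

$$\|u_t-u_t^n\|^2\le\|u_0-u_0^n\|^2+C_T\int_0^T\|\lambda_nu_s\|\,ds+T\int_\Omega\kappa_n.$$

The right side tends to zero by dominated convergence. Thus the whole sequence $u^n$ converges in $C([0,T];\mathbb H)$, and every weak solution equals its limit.

*Step 3 (properties).* For strong solutions, (a) is the identity $\langle bu\rangle=e_m(u)$ in (3.1), and (3.2) gives

$$\partial_t\langle(u-\hat u)^2\rangle+\operatorname{div}\langle\omega(u-\hat u)^2\rangle\le\lambda\langle u\hat u\rangle+\kappa.$$

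Integration over $\Omega$ yields (b). Since $|\langle\omega w^2\rangle|\le\langle w^2\rangle$, integration over a backward light cone yields (c). All three statements pass to the limit by Step 2. Property (d) follows from uniqueness and the invariance of Definition 4.1.

The first part of (e) is Proposition 4.3. For the second, Proposition 3.2(c) applies wherever $u(t,x)$ is not the zero polynomial. On the remaining set the derivatives of $u$ vanish a.e. Admissibility forces $q=0$ there, so $\mathsf C_mu=0$ as well. ∎

## 5 Convergence of the hierarchy

Throughout this section $f$ solves (1.1), $g=\sqrt f$, and $u$ solves (1.3) in the same medium. Hellinger estimates imply $L^1$ estimates, because $\|u^2-f\|_{L^1}\le\|u+g\|\,\|u-g\|$.

### 5.1 The error estimate

**Theorem 5.1.** *Suppose that $\sqrt\sigma,\sqrt a$ are Lipschitz, $\sqrt q\in H^1(\Omega)$ and $g_0\in H^1(\Omega\times\mathbb S)$. With $F_t$ as in (2.4),*

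$$\|u_t-g_t\|\le\sqrt2\,\|u_0-g_0\|+\frac{C_d}N\big(\|\nabla_\omega g_0\|+tF_t\big)\qquad\text{for all }t\ge0.\tag{5.1}$$

*If $u_0=\mathsf J_Ng_0$, or if $u_0$ is the point of $\mathbb H_N^+$ nearest to $g_0$, the first term can be absorbed in the second.*

*Proof.* Approximate $g_0$ and $\sqrt q$ in $H^1$, and mollify $\sqrt\sigma$ and $\sqrt a$, which does not increase their Lipschitz constants. By Lemma 2.2(b) and (4.5), we may therefore assume that $m$ and $g_0$ are regular. With $\nu$ from Lemma 2.3, define

$$\Theta(t):=\int\|u_t-g_t^R\|^2\,d\nu(R)=\|u_t\|^2+\|g_t\|^2-2(u_t,\mathsf J_Ng_t).$$

*Step 1 (the test function).* The operator $\mathsf C_m$ commutes with rotations of $\omega$. Hence

$$\mathsf Tg^R+\mathsf C_mg^R=E^R,\qquad E^R:=(\omega-R\omega)\cdot\nabla g^R.$$

The functions $g^R$ are not polynomials, but their average $v=\mathsf J_Ng$ belongs to $\mathcal W$ and takes values in $\mathbb H_N^+$. Inequality (4.1) is linear in $v$. Tonelli's theorem, followed by Lemma 2.1 for each pair $(u,g^R)$, gives

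$$\begin{aligned}(u_t,v_t)-(u_0,v_0)&\ge\int\!\!\int_0^t\!\!\int_\Omega\big[\langle uE^R\rangle-\mathfrak c_m(g^R,u)-\mathfrak c_m(u,g^R)\big]\,dx\,ds\,d\nu\\&\ge\int\!\!\int_0^t(u,E^R)\,ds\,d\nu-\int_0^t\!\!\int_\Omega\big[e_m(u)+e_m(g)\big].\end{aligned}$$

Combine this with (W1) and the mass identity in Lemma 2.2(a). All collision terms cancel:

$$\Theta(t)\le\Theta(0)-2\int_0^t\!\!\int(u,E^R)\,d\nu\,ds.$$

*Step 2 (the transport error).* The vector $\omega-R\omega$ does not depend on $x$, so $(g^R,E^R)=0$. Therefore

$$\Big|\int(u,E^R)\,d\nu\Big|=\Big|\int(u-g^R,E^R)\,d\nu\Big|\le\sqrt\Theta\;\delta_N\|\nabla g\|.$$

Gronwall's lemma, Lemma 2.2(a) and (2.5) yield

$$\sqrt{\Theta(t)}\le\sqrt{\Theta(0)}+\delta_NtF_t\le\|u_0-g_0\|+\delta_N\Big(\frac\pi2\|\nabla_\omega g_0\|+tF_t\Big).$$

*Step 3 (removing the average).* Put $w=u_t-g_t$. Since $0\le\mathsf J_N\le I$,

$$\begin{aligned}\Theta(t)&=(w,\mathsf J_Nw)+(u_t,(I-\mathsf J_N)u_t)+(g_t,(I-\mathsf J_N)g_t)\\&\ge(w,\mathsf J_Nw)+\tfrac12(w,(I-\mathsf J_N)w)\ge\tfrac12\|w\|^2.\end{aligned}$$

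This proves (5.1). The last assertion follows from (2.5). ∎

**Remark 5.2 (Optimality).** Take $g_0=\phi(x)\psi(\omega)$, where $\phi\ge0$ is a fixed smooth bump and $\psi\ge0$ is a bump on a cap $\Gamma$ of radius $c/N$. The reproducing kernel of $\mathbb P_N$ is bounded by $\dim\mathbb P_N\le C_dN^{d-1}$. For small $c=c(d)$,

$$\langle(\Pi\psi)^2\rangle\le\dim\mathbb P_N\,\langle\psi\rangle^2\le\dim\mathbb P_N\;\mu(\Gamma)\langle\psi^2\rangle\le\tfrac12\langle\psi^2\rangle.$$

Since $\|g_0\|_{H^1}\le CN\|g_0\|$, the distance from $g_0$ to $\mathbb H_N$ is at least $c'\|g_0\|_{H^1}/N$. The order in Theorem 5.1 therefore cannot be improved uniformly on bounded subsets of $H^1$.

### 5.2 Rough data and rough media

**Theorem 5.3.** *Let $m$ be any medium and $f_0\in L^1_+(\Omega\times\mathbb S)$. Let $u_0^N\in\mathbb H_N^+$ converge to $g_0$ in $\mathbb H$, for example $u_0^N=\mathsf J_Ng_0$. Then $u^N\to g$ in $C([0,T];\mathbb H)$ for every $T$.*

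*Proof.* Take regular data $(\hat m,\hat g_0)$, with kinetic square root $\hat g$. Let $\hat u^N$ be the solution of (1.3) with data $(\hat m,\mathsf J_N\hat g_0)$. Theorem 5.1 gives $\hat u^N\to\hat g$ in $C([0,T];\mathbb H)$. By (4.5),

$$\limsup_{N\to\infty}\sup_{t\le T}\|u^N_t-\hat g_t\|^2\le\|g_0-\hat g_0\|^2+\sqrt{M_T}\int_0^T\|\lambda\hat g_s\|\,ds+T\int_\Omega\kappa.$$

Now let the regular data converge to $(m,g_0)$. Then $\hat g\to g$ by Lemma 2.2(b), and $\lambda\to0$ boundedly and almost everywhere. The right side tends to zero. ∎

Theorems 4.4 and 5.3 together establish (R1)–(R5).

**Corollary 5.4 (Measure data).** *Let the medium be as in Theorem 5.1, and let $f_0$ be a finite nonnegative measure, with $f$ defined by duality. There are $u_0^N\in\mathbb H_N^+$ such that*

$$\sup_{t\le T}\|(u_t^N)^2-f_t\|_{\rm BL}\le CN^{-1/2}.$$

*Here $\|\cdot\|_{\rm BL}$ is dual to the bounded Lipschitz norm, and $C$ depends on $f_0$ only through its mass.*

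*Proof.* For small $h$, choose smooth functions $\zeta_{h,y}\ge0$ on $\Omega\times\mathbb S$, supported within distance $h$ of $y$, with $\|\zeta_{h,y}\|=1$ and $\|\nabla_{x,\omega}\zeta_{h,y}\|\le C/h$. Put $f_0^h=\int\zeta_{h,y}^2\,df_0(y)$. Then $\|f_0^h-f_0\|_{\rm BL}\le Ch$, and Cauchy–Schwarz gives $\|\nabla_{x,\omega}\sqrt{f_0^h}\|\le C/h$.

The adjoint kinetic evolution is bounded on bounded Lipschitz functions, locally in time. Indeed, this holds for free transport, the coefficients $\sigma,a$ are Lipschitz, and $\mathsf K$ commutes with rotations. Thus $\|f_t^h-f_t\|_{\rm BL}\le Ch$.

With $u_0^N=\mathsf J_N\sqrt{f_0^h}$, Theorem 5.1 bounds the total error by $C(h+1/(Nh))$. Take $h$ of order $N^{-1/2}$. ∎

### 5.3 Smooth data and the diffusion limit

In this subsection $\Omega=\mathbb T^d$ and the medium is regular.

**Proposition 5.5 (Spectral accuracy).** *Let $f_0$ be smooth and strictly positive, and let $u_0$ be the point of $\mathbb H_N^+$ nearest to $g_0$. Then $\sup_{t\le T}\|u_t-g_t\|\le C_{s,T}N^{-s}$ for every $s$.*

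*Proof.* Since $\mathsf K$ commutes with rotations, $g$ is smooth in all variables. It is also bounded away from zero on $[0,T]$. Hence $v=\Pi g$ satisfies $\|v-g\|_{C^1}=O(N^{-s})$ for every $s$. For large $N$, $v$ is uniformly positive, $v_0=u_0$, and $r=\Pi(\mathsf Tv+\mathsf C_mv)=O(N^{-s})$. Apply (4.3). ∎

Assume now that $\sigma>0$. For $\varepsilon\in(0,1]$, replace $m$ by $(\sigma/\varepsilon,\varepsilon a,\varepsilon q)$ and evaluate solutions at time $t/\varepsilon$. Starting from $f_0=\varrho_0(x)$ and $u_0=\sqrt{\varrho_0}$, this defines $f^\varepsilon$ and $u^{\varepsilon,N}$.

Let $k_\ell$ be the eigenvalue of $\mathsf K$ on spherical harmonics of degree $\ell$. Since $k>0$, we have $k_\ell<1$ for $\ell\ge1$. The classical diffusion limit of (1.1) [LK74] is

$$\partial_t\varrho=\operatorname{div}\Big(\frac{\nabla\varrho}{d(1-k_1)\sigma}\Big)-a\varrho+q.\tag{5.2}$$

**Theorem 5.6.** *For every $\varrho_0\in L^1_+(\mathbb T^d)$ and $T>0$,*

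$$\lim_{\varepsilon\to0}\,\sup_{N\ge1}\,\sup_{t\le T}\|u_t^{\varepsilon,N}-\sqrt{\varrho_t}\|=0,\qquad\lim_{N\to\infty}\,\sup_{0<\varepsilon\le1}\,\sup_{t\le T}\|u_t^{\varepsilon,N}-\sqrt{f_t^\varepsilon}\|=0.$$

*If $\varrho_0$ is smooth and strictly positive, the first error is $O(\varepsilon)$.*

*Proof.* By (4.5) and the $L^1$ contractivity of (1.1) and (5.2), it suffices to treat smooth, strictly positive $\varrho_0$. The scaled kinetic equation is $\mathcal L_\varepsilon f^\varepsilon=0$, where

$$\mathcal L_\varepsilon P:=\partial_tP+\varepsilon^{-1}\omega\cdot\nabla P+\varepsilon^{-2}\sigma(I-\mathsf K)P+aP-q.$$

Set

$$P_1=-\frac{\omega\cdot\nabla\varrho}{(1-k_1)\sigma},\qquad P_2=-\frac{\omega\cdot\nabla P_1-\langle\omega\cdot\nabla P_1\rangle}{(1-k_2)\sigma}.$$

These are spherical harmonics of degrees one and two. By (5.2), $P=\varrho+\varepsilon P_1+\varepsilon^2P_2$ satisfies $\mathcal L_\varepsilon P=O(\varepsilon)$. Define the $\mathbb P_2$-valued function

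$$w=\sqrt\varrho+\varepsilon\frac{P_1}{2\sqrt\varrho}+\varepsilon^2\Big(\frac{P_2}{2\sqrt\varrho}-\frac{P_1^2}{8\varrho^{3/2}}\Big).$$

It is uniformly positive for small $\varepsilon$, and $w^2-P=O(\varepsilon^3)$ in $C^1$. Its residual in the scaled form of (1.2) is therefore $\mathcal L_\varepsilon(w^2)/(2w)=O(\varepsilon)$.

For $N\ge2$ take $v=w$. For $N=1$ take $v=\Pi w=w-\varepsilon^2z$, where $z$ is a harmonic of degree two. The derivative of $h\mapsto\frac12(h-\mathsf K(h^2)/h)$ at a positive constant is $I-\mathsf K$. Replacing $w$ by $v$ thus changes the residual by $-\sigma(1-k_2)z+O(\varepsilon)$, and $\Pi z=0$.

In both cases the projected residual is $O(\varepsilon)$. Estimate (4.3), in the rescaled time, gives

$$\sup_{t\le T}\|u_t^{\varepsilon,N}-\sqrt{\varrho_t}\|\le C\varepsilon$$

with $C$ independent of $N$. By Theorem 5.3 the same bound holds for $\sqrt{f^\varepsilon}$. The second error in the statement is thus at most $2C\varepsilon_0$ for $\varepsilon\le\varepsilon_0$. For $\varepsilon\in[\varepsilon_0,1]$, Theorem 5.1 bounds it by $C(\varepsilon_0)/N$. Let $N\to\infty$ and then $\varepsilon_0\to0$. ∎

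## A A Jackson kernel on the rotation group

*Proof of Lemma 2.3.* We apply the classical Jackson construction to the trace. Let $D=\dim SO(d)$, $p=D+1$ and $n=\lfloor N/p\rfloor+1$. Define $\theta(R)\in[0,\pi]$ by $\cos\theta=\operatorname{tr}R/d$. The Hilbert–Schmidt norm of $R-I$ is $2\sqrt d\,\sin(\theta/2)$. Hence $\theta$ is comparable to $|R-I|$, and the Haar measure of $\{\theta\le s\}$ is comparable to $s^D$ for $0<s\le\pi$. Put

$$\gamma(R):=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^{2p}.$$

This is a polynomial of degree $p(n-1)\le N$ in $\cos\theta$, and hence of degree at most $N$ in the entries of $R$. It satisfies

$$\gamma\ge(2/\pi)^{2p}\ \text{ on }\{\theta\le\pi/n\},\qquad\gamma\le\min\{1,(\pi/n\theta)^{2p}\}.$$

Since $2p>D+2$, a dyadic decomposition gives $\int\gamma\,dR\ge cn^{-D}$ and $\int\theta^2\gamma\,dR\le Cn^{-D-2}$. The probability measure $\nu_0=c_\gamma\,\gamma\,dR$ therefore satisfies $\int|R-I|^2\,d\nu_0\le C_dN^{-2}$.

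The measure $\nu_0$ is invariant under inversion and under conjugation by $O(d)$. Thus $\mathsf Jh:=\int h^R\,d\nu_0$ is a self-adjoint contraction commuting with $O(d)$. By Schur's lemma it acts as a scalar $j_\ell$ on the spherical harmonics of degree $\ell$. For $Q\in SO(d)$,

$$\mathsf Jh(Qe_1)=c_\gamma\int h(Re_1)\,\gamma(RQ^{\top})\,dR$$

is a polynomial of degree at most $N$ in the entries of $Q$. Take $h=\operatorname{Re}(\omega_1+i\omega_2)^\ell$ and let $Q$ be the rotation through an angle $s$ in the first two coordinates. Then $j_\ell\cos\ell s$ is a trigonometric polynomial of degree at most $N$. So $j_\ell=0$ for $\ell>N$, and $\mathsf J$ maps into $\mathbb P_N$.

Finally, let $\nu=\nu_0*\nu_0$. Then $\mathsf J_N=\mathsf J^2$ satisfies $0\le\mathsf J_N\le I$, and the bound on $\delta_N$ follows from $|RR'-I|\le|R-I|+|R'-I|$. ∎
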